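\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem,tikz}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\PP}{\mathcal P}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\title{Genus one knots with the same zero-surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The paper shows that a genus one knot need not be determined by its $0$-surgery. For every $2\times2$ Seifert matrix and every $n$, we construct $n$ hyperbolic genus one knots with that Seifert matrix whose $0$-traces are diffeomorphic and whose exteriors are mutually non-homeomorphic. The knots come from different normal disks of a single torus in a $4$-manifold, and they are told apart through the JSJ decomposition of their common $0$-surgery. A concrete family built from pretzel links is also given.
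\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a knot in the oriented $3$-sphere. Attaching a $0$-framed $2$-handle to $B^4$ along $K$ produces the \emph{trace} $X(K)$, whose boundary is the $0$-surgery $S^3_0(K)$. The slope $0$ is \emph{characterizing} for $K$ if every knot $J$ with $S^3_0(J)$ orientation-preservingly homeomorphic to $S^3_0(K)$ is isotopic to $K$. By Gabai \cite{Gab:87}, the $0$-surgery detects the genus and the fiberedness of a knot, so $0$ is characterizing for the unknot, the trefoils and the figure-eight knot. It is not characterizing in general. Brakes \cite{Bra:80} found pairs of knots with the same $0$-surgery, Osoinach \cite{Oso:06} found infinite families, and Abe-Jong-Omae-Takeuchi \cite{AJOT:13} found infinite families with the same trace. Examples occur already in genus two, the knot $6_3$ being one; see \cite{AKW:24} and \cite{KegSpr:26} for censuses.

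The present work concerns genus one, where the known results point the other way. Baldwin-Sivek proved that $0$ is characterizing for $5_2$ \cite{BalSiv:22a}, and then for every genus one knot whose knot Floer homology has dimension two in the top Alexander grading \cite{BalSiv:22b}. Merz-Santoro \cite{MerSan:26} recently proved the same for all untwisted Whitehead doubles, and for all twisted ones except possibly the $pq$-twisted doubles of $(p,q)$-torus knots and $(p,q)$-cables. These results lead to the following question.

\begin{question}\label{que:main}
Is $0$ a characterizing slope for every genus one knot?
\end{question}

By Gabai's theorem, a negative answer amounts to two distinct genus one knots with the same $0$-surgery. To our knowledge, no such pair has been found before.

\subsection{Main results}
We answer Question \ref{que:main} in the negative. In fact, the number of genus one knots with a given trace is unbounded, even if the knots are required to be hyperbolic and their Seifert form is fixed in advance.

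\begin{theorem}[Theorem \ref{teo:seifert}]\label{intro:teo:main}
Let $V$ be a $2\times 2$ integer matrix with $\det(V-V^{T})=1$, and $n$ a positive integer. Then there are hyperbolic genus one knots $K_1,\dots,K_n$ such that
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item each $K_k$ has Seifert matrix $V$;
\item the traces $X(K_k)$, and hence the $0$-surgeries $S^3_0(K_k)$, are orientation-preservingly diffeomorphic to one another;
\item the exteriors $E(K_k)$ are mutually non-homeomorphic.
\end{enumerate}
If $v^TVv=0$ for some non-zero $v\in\Z^2$, the knots can be taken to be ribbon.
\end{theorem}

In particular, the knots remain distinct after taking mirror images, and no condition on the Alexander polynomial or the signatures of a genus one knot can force $0$ to be characterizing.

The proof of Theorem \ref{intro:teo:main} relies on an existence theorem of Myers \cite{Mye:93}. The next family is more concrete. For $n$ even and $c_1,\dots,c_n$ odd, the pretzel link $P(c_1,\dots,c_n)$ has two components $H'$ and $x$. Let $H$ be its \emph{axis}, an unknot encircling the two strands that join adjacent columns. Then $H\cup H'$ is a Hopf link. Denote by $N$ the result of $r$-surgery on $x$ in the exterior of $H\cup H'$.

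\begin{theorem}[Theorem \ref{teo:pretzel}]\label{intro:teo:pretzel}
Suppose $n\geq4$ is even, the $c_k$ are odd, and each of the integers $c_1,\dots,c_n,r$ is sufficiently large in terms of $n$ and the preceding ones. Then the two boundary tori of $N$ can be glued so that the result is the $0$-surgery on $n$ hyperbolic genus one knots, one for each pair of adjacent columns. These knots have diffeomorphic traces and mutually non-homeomorphic exteriors.
\end{theorem}

Both theorems come from one construction, given in Section \ref{sec:layered}. We attach two $2$-handles to $T\times D^2$, where $T$ is a torus, in such a way that for $n$ different points $p\in T$ the exterior of the disk $p\times D^2$ is a $4$-ball. Each of these points exhibits the resulting $4$-manifold as the trace of a knot that bounds a punctured copy of $T$. The idea of obtaining several knots by cancelling the handles of one $4$-manifold in different ways goes back to Akbulut \cite{Akb:77}; see Miller-Piccirillo \cite{MilPic:18}, Piccirillo \cite{Pic:19} and Manolescu-Piccirillo \cite{ManPic:23} for general forms of it. What is particular here is that the uncancelled handle is always the top handle of the same torus, and this keeps the genus equal to one.

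Section \ref{sec:rigidity} tells the knots apart. Their common $0$-surgery has a single JSJ torus, and each knot leaves an arc in the unique JSJ piece. The JSJ decomposition of the $0$-surgery plays a role in \cite{BalSiv:22b} as well, and the same arc is central to \cite{MerSan:26}, where it is shown to be standard. In our examples the piece is hyperbolic and the arcs are $n$ different geodesics. A cyclic family of totally geodesic thrice-punctured spheres prevents any isometry from carrying one of them to another. Section \ref{sec:examples} produces links to which this applies.

Our families are finite, and we do not know whether they have to be.

\begin{problem}
Decide whether infinitely many genus one knots can have the same $0$-surgery.
\end{problem}

\subsection{Convention}
Manifolds are orientable, and knots are smooth. We write $E(K)$ for the exterior of $K$. The \emph{dual knot} $K^*\subset S^3_0(K)$ is the core of the surgery solid torus, that is, the belt circle of the $2$-handle of $X(K)$. A compact $3$-manifold is \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume, and we do not distinguish a boundary torus from the corresponding cusp. By Mostow-Prasad rigidity, every self-homeomorphism of such a manifold is properly homotopic to an isometry, and the isometry group is finite. Isometries may reverse orientation. Arcs are unoriented, and a proper homotopy of an arc keeps its endpoints on the boundary. An arc joining two different cusps is properly homotopic to a unique geodesic. The index $k$ of a wall, chamber or block is read modulo $n$.

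\section{Layered links}\label{sec:layered}

\subsection{Traces}
Let $T=S^1\times S^1$ and $n\geq2$. Choose points $u_1,\dots,u_n\in S^1$ in cyclic order, and set $\alpha_k:=u_k\times S^1$. Identify $I=[0,1]$ with an arc in $\partial D^2$, so that $T\times I\subset\partial(T\times D^2)$, and fix $\theta\in\partial D^2-I$. The annuli $W_k:=\alpha_k\times I$ are called \emph{walls}. They cut $T\times I$ into solid tori $Q_1,\dots,Q_n$, called \emph{chambers}, with $Q_k$ between $W_k$ and $W_{k+1}$.

\begin{definition}
A \emph{layered link} is a framed link $\Lambda=x\cup y$ in the interior of $T\times I$ such that $x$ meets each wall transversely at exactly one point, and $y$ is a circle of the form $u\times S^1\times t$ in the interior of $Q_n$.
\end{definition}

No condition is placed on $x$ inside the chambers; see Fig.\ \ref{fig:layered}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.9]
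\draw (0,0) rectangle (10,2.4);
\foreach \k/\u in {1/.4,2/2.8,3/5.2,4/7.6}{
 \draw[dashed] (\u,0)--(\u,2.4);
 \node[below] at (\u,0) {$\alpha_{\k}$};
 \fill (\u,2) circle (1.6pt) node[right] {$p_{\k}$};}
\draw[thick] (0,1)--(10,1) node[right] {$x$};
\draw[thick] (8.8,0)--(8.8,2.4) node[above] {$y$};
\foreach \u in {1.6,4,6.4,8.8}{
 \node[draw,fill=gray!20,minimum size=8mm] at (\u,1) {};}
\end{tikzpicture}
\caption{Schematic projection to $T$ of a layered link with $n=4$. A box stands for an arbitrary arc in the chamber, which may wind around the chamber.}
\label{fig:layered}
\end{figure}

Given a layered link $\Lambda$, let $Z(\Lambda)$ be the oriented $4$-manifold obtained from $T\times D^2$ by attaching $2$-handles $h_x,h_y$ along $x,y$. Set $Y(\Lambda):=\partial Z(\Lambda)$, and let $N(\Lambda)\subset Y(\Lambda)$ be the result of surgery on $\Lambda$ in $T\times I$. Thus $N(\Lambda)$ is obtained by cutting $Y(\Lambda)$ along the non-separating torus $\Sigma:=T\times\theta$.

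For each $k$, choose $p_k\in\alpha_k$ such that $\tau_k:=p_k\times I$ misses $x$. We call $\tau_1,\dots,\tau_n\subset N(\Lambda)$ the \emph{dual arcs}.

\begin{lemma}\label{lm:trace}
For each $k$, there are a knot $K_k\subset S^3$ and an orientation-preserving diffeomorphism $X(K_k)\to Z(\Lambda)$ that carries $K_k^*$ to $p_k\times\partial D^2$. The knot $K_k$ bounds a once-punctured torus.
\end{lemma}

\begin{proof}
Let $d\subset T$ be a small disk about $p_k$ with $d\times I$ disjoint from $\Lambda$, and let $T_0$ be the closure of $T-d$. Then $Z(\Lambda)$ is obtained from
\[Z_k:=(T_0\times D^2)\cup h_x\cup h_y\]
by attaching the $2$-handle $d\times D^2$, whose belt circle is $p_k\times\partial D^2$.

We claim that $Z_k$ is a $4$-ball. Removing a thin band about the arc $\beta:=\alpha_k\cap T_0$ from $T_0$ leaves an annulus $A$. Hence $T_0\times D^2$ is the union of $A\times D^2$ and a $1$-handle $h$ with cocore $\beta\times D^2$. The circle $y$ is of the form $S^1\times\mathrm{pt}$ in $A\times D^2\cong S^1\times B^3$, so $(A\times D^2)\cup h_y$ is a $4$-ball. The belt sphere of $h$ meets $T_0\times I$ in $\beta\times I\subset W_k$, so $x$ meets this sphere transversely at exactly one point. Therefore $h$ and $h_x$ cancel: their union is a $4$-ball attached to $(A\times D^2)\cup h_y$ along a $3$-ball. This proves the claim.

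Let $K_k:=\partial d\times\theta\subset\partial Z_k\cong S^3$. It is isotopic to the attaching circle of $d\times D^2$, and it bounds the once-punctured torus $S_k:=T_0\times\theta$. The handle is attached with the product framing, which is the framing induced by $S_k$. Hence $Z(\Lambda)\cong X(K_k)$.
\end{proof}

We call $K_1,\dots,K_n$ the \emph{knots associated to} $\Lambda$. Informally, $S_k$ is an annulus with one band attached, and the band follows $x$ through the chambers in the order $Q_k,Q_{k+1},\dots,Q_{k-1}$. The trace remembers only the cyclic order.

\subsection{Seifert forms}
Orient $x,y$ so that their classes $\bar x,\bar y\in H_1(T)$ satisfy $\bar x\cdot\bar y=1$, and let $\mu_x,\mu_y$ be their meridians. For $\delta\in H_1(T)$, denote by $\delta^0,\delta^1$ its copies in $T\times0$, $T\times1$. We have
\[H_1(T\times I-\Lambda)=H_1(T\times 0)\oplus\Z\mu_x\oplus\Z\mu_y,\]
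so the framing curves of $x,y$ can be written as
\begin{equation}\label{eq:framings}
\lambda_x=\bar x^0+a\mu_x+\ell\mu_y,\qquad \lambda_y=\bar y^0+\ell'\mu_x+b\mu_y.
\end{equation}
We refer to $a,b$ as the \emph{framings} of $x,y$. Note that $b$ is measured against the level torus through $y$, and that $\ell$ depends only on the class of $x$ in $H_1(T\times I-y)$.

\begin{lemma}\label{lm:seifert}
There are signs $\eta,\kappa\in\{\pm1\}$, depending only on orientation conventions, such that every $S_k$ has Seifert matrix
\begin{equation}\label{eq:matrix}
\eta\begin{pmatrix}a&\ell+\kappa\\ \ell&b\end{pmatrix}.
\end{equation}
If $b=0$, then every $K_k$ is ribbon.
\end{lemma}

\begin{proof}
Identify $H_1(S_k)$ with $H_1(T)$, and let $\gamma=\gamma_1\bar x+\gamma_2\bar y\in H_1(S_k)$. The linking number with $\gamma$ in $\partial Z_k$ defines a homomorphism on $H_1(T_0\times I-\Lambda)\cong H_1(T\times I-\Lambda)$. It vanishes on $\lambda_x,\lambda_y$, since these bound disks missing $S_k$. The classes $\delta^0,\delta^1$ are the two push-offs of $\delta$ from $S_k$, so
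\[\lk(\gamma,\delta^1-\delta^0)=\pm\gamma\cdot\delta=\mp\big(\gamma_1(\delta\cdot\bar x)+\gamma_2(\delta\cdot\bar y)\big).\]
On the other hand, intersecting $\delta\times I$ with $\Lambda$ gives
\[\delta^1-\delta^0=\pm\big((\delta\cdot\bar x)\mu_x+(\delta\cdot\bar y)\mu_y\big).\]
As these hold for all $\delta$, there is a fixed sign $\eta$ with $\lk(\gamma,\mu_x)=-\eta\gamma_1$ and $\lk(\gamma,\mu_y)=-\eta\gamma_2$. By \eqref{eq:framings},
\[\lk(\gamma,\bar x^0)=\eta(a\gamma_1+\ell\gamma_2),\qquad \lk(\gamma,\bar y^0)=\eta(\ell'\gamma_1+b\gamma_2).\]
This gives the Seifert matrix in the basis $\bar x,\bar y$. Its antisymmetrization is the intersection form up to a fixed sign, so $\kappa:=\ell'-\ell$ is a fixed sign.

For the last assertion, let $c\subset S_k$ be the core of $A\times\theta$, with $A$ as in the proof of Lemma \ref{lm:trace}. It is a core of the solid torus obtained from $\partial(A\times D^2)\cong S^1\times S^2$ by removing a neighborhood of $y$. Hence it is unknotted in the boundary of $(A\times D^2)\cup h_y$. It misses the $3$-ball along which $h\cup h_x$ is attached, so it is unknotted in $\partial Z_k$ too. Its self-linking on $S_k$ is $\eta b$. If $b=0$, compressing $S_k$ along $c$ in the $4$-ball yields a ribbon disk for $K_k$.
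\end{proof}

\section{Rigidity}\label{sec:rigidity}

\subsection{JSJ decomposition of the $0$-surgery}
We use the following result of Gabai \cite[Theorem 1.1]{Gab:89}. Let $K$ be a knot in a solid torus $U$, not contained in a ball, and let $U'$ be the result of a non-trivial surgery on $K$. Then one of the following holds:
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $U'$ is a solid torus and $K$ is a $0$- or $1$-bridge braid in $U$;
\item\label{G2} $U'$ has a closed connected summand with finite non-trivial first homology;
\item\label{G3} $U'$ is irreducible and $\partial U'$ is incompressible.
\end{enumerate}

\begin{lemma}\label{lm:jsj}
Let $\Lambda$ be a layered link with $N:=N(\Lambda)$ hyperbolic.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{itm:hyperbolic} Every $K_k$ is a hyperbolic knot of genus one.
\item\label{itm:isometry} If $E(K_i)$ and $E(K_j)$ are homeomorphic, then some isometry of $N$ carries $\tau_i$ to an arc properly homotopic to $\tau_j$.
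\end{enumerate}
\end{lemma}

\begin{proof}
Since $N$ is hyperbolic, $Y:=Y(\Lambda)$ is irreducible and $\Sigma$ is its only JSJ torus \cite{JacSha:79}, \cite{Joh:79}. Moreover, $N$ contains no essential annulus or torus, so every incompressible torus in $Y$ is isotopic to $\Sigma$, and in particular is non-separating.

\ref{itm:hyperbolic}: Set $K:=K_k$. The manifold $Y\cong S^3_0(K)$ is irreducible and not Seifert fibered, so $K$ is neither trivial nor a torus knot. By Lemma \ref{lm:trace}, it has genus one. Suppose $K$ is a satellite. Then it lies in a knotted solid torus $U$, in which it is neither a core nor contained in a ball. Let $w$ be its winding number in $U$. Schubert's inequality \cite{Sch:53} gives $1=g(K)\geq|w|\,g(\text{core of }U)$, so $|w|\leq1$.

Let $U'\subset Y$ be the result of the $0$-surgery on $K\subset U$. Case \ref{G1} is impossible, since a closed braid with $|w|\leq 1$ is a core. Case \ref{G2} is impossible, since $H_1(Y)\cong\Z$. In case \ref{G3}, $\partial U$ is a separating incompressible torus in $Y$, again a contradiction. Therefore $K$ is hyperbolic by Thurston \cite{Thu:82}.

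\ref{itm:isometry}: A homeomorphism $E(K_i)\to E(K_j)$ preserves the null-homologous slope, so it extends to a self-homeomorphism of $Y$ that carries $K_i^*$ to $K_j^*$. The image of $\Sigma$ is isotopic to $\Sigma$, so this extension is isotopic to a homeomorphism $f$ with $f(\Sigma)=\Sigma$ and $f(N)=N$. Suitably oriented, the knots $f(K_i^*)$ and $K_j^*$ are freely homotopic. Each crosses $\Sigma$ exactly once, and they meet $N$ in $f(\tau_i)$ and $\tau_j$, respectively.

Lift both knots to lines in the universal cover of $Y$ that are invariant under the same deck transformation $\varphi$, which translates each line by one period. Each line crosses the lifts of $\Sigma$ always in the same direction. It therefore projects to a $\varphi$-invariant geodesic in the tree dual to these lifts, that is, to the axis of $\varphi$. Hence the two lines pass through a common lift $\widetilde N$ of $N$, and they enter and leave it through the same two boundary planes. As $\widetilde N$ is simply connected, $f(\tau_i)$ and $\tau_j$ are properly homotopic in $N$. The assertion now follows from Mostow-Prasad rigidity.
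\end{proof}

\subsection{Chains}
To control the isometries of $N(\Lambda)$, we obtain it by Dehn filling a manifold in which the walls become totally geodesic.

\begin{definition}
A \emph{chain of length $n$} is a hyperbolic $3$-manifold $M$ with boundary tori $C_-,C_+,C_0,C_1,\dots,C_n$, together with disjoint properly embedded pairs of pants $F_1,\dots,F_n$, such that
\begin{itemize}
\item each $F_k$ meets each of $C_-,C_+,C_0$ in one essential circle;
\item $F_1\cup\dots\cup F_n$ cuts $M$ into $n$ connected \emph{blocks} $B_1,\dots,B_n$, where $B_k$ lies between $F_k$ and $F_{k+1}$ and contains $C_k$.
\end{itemize}
We denote by $\tau_k$ a simple arc in $F_k$ joining $C_-$ to $C_+$.
\end{definition}

The arc $\tau_k$ is unique up to proper isotopy in $F_k$. Note also that the $F_k$ cut $C_0$ into $n$ annuli, which lie in $B_1,\dots,B_n$ in this cyclic order.

\begin{proposition}\label{prop:chain}
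Let $M$ be a chain of length $n\geq4$, and $g$ an isometry of $M$ that preserves each of $C_0,C_1,\dots,C_n$. If $g(\tau_i)$ is properly homotopic to $\tau_j$, then $i=j$.
\end{proposition}

\begin{proof}
Each $F_k$ is incompressible, since compressing it would produce a compressing disk of $\partial M$. By Adams \cite{Ada:85}, it is isotopic to an embedded totally geodesic thrice-punctured sphere. No two of the $F_k$ are parallel, as every block contains a whole cusp. We may thus assume that the $F_k$ are simultaneously totally geodesic, and that $\tau_k$ is a geodesic in $F_k$.

Let $G$ be the finite group of isometries preserving each of $C_0,\dots,C_n$, and set
\[\PP:=\{\,g'(F_k)\mid g'\in G,\ 1\leq k\leq n\,\}.\]
As $G$ preserves $C_-\cup C_+$, every member of $\PP$ has one end in each of $C_-,C_+,C_0$. Two distinct members are transverse, so their intersection is a union of disjoint, simple, properly embedded geodesics. Recall that a thrice-punctured sphere contains no simple closed geodesic, and no four disjoint, simple, properly embedded geodesics.

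\textbf{Step 1: Distinct members of $\PP$ are disjoint.}
On each of $C_-,C_+,C_0$, the surfaces $F_1,\dots,F_n$ have a common slope. Suppose $F\in\PP$ has a different slope on one of these cusps. Then $F$ meets every $F_k$, and hence contains $n\geq4$ disjoint, simple, properly embedded geodesics, a contradiction. Thus all members of $\PP$ have the same slopes. Far out in a cusp, two distinct members are then parallel vertical annuli, so their intersection is compact. It consists of simple closed geodesics, and is therefore empty.

\textbf{Step 2: $G$ preserves every member of $\PP$.}
By Step 1, the members of $\PP$ cut $C_0$ into a cycle of annuli, which we call \emph{gaps}. The group $G$ acts on this cycle by rotations and reflections. For $1\leq k\leq n$, let $R_k$ be the component of the complement of $\bigcup\PP$ that contains $C_k$. Then $R_k\subset B_k$, and $G$ preserves $R_k$. Give a gap the label $k$ if it lies in $R_k$; some gaps may receive no label.

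Every label occurs. Indeed, $R_k$ is adjacent to one side of some $F\in\PP$, and so contains the gap next to $F$ on that side. The gaps labeled $k$ all lie in the annulus $B_k\cap C_0$. Hence, going once around $C_0$ and skipping the unlabeled gaps, we read first some $1$'s, then some $2$'s, and so on up to $n$.

Now $G$ preserves the labels. Since $n\geq3$, it preserves the direction of the cycle. It therefore fixes the unique gap labeled $1$ for which the next labeled gap has label $2$, and so it acts trivially on the cycle. Each member of $\PP$ meets $C_0$ in a single circle, and the assertion of Step 2 follows.

Finally, $g(\tau_i)$ and $\tau_j$ are properly homotopic geodesics, so they coincide. By Step 2, $g(\tau_i)\subset F_i$. Hence $F_i\cap F_j\neq\emptyset$, and $i=j$.
\end{proof}

\subsection{Dehn filling}
Let $M$ be a chain of length $n$. Given slopes $s_k$ on $C_k$, $0\leq k\leq n$, write $s=(s_0,\dots,s_n)$ and denote by $M(s)$ the filled manifold. The cusps $C_\pm$ are left unfilled.

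\begin{lemma}\label{lm:filling}
There is a finite set $\mathcal E$ of slopes on $C_0\cup\dots\cup C_n$ such that, if no $s_k$ lies in $\mathcal E$, then $M(s)$ is hyperbolic and the following hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{itm:cores} After an isotopy, the $n+1$ cores of the filling solid tori are geodesics, and they are shorter than all other primitive closed geodesics.
\item\label{itm:arcs} For each $k$, the geodesic of $M(s)$ properly homotopic to $\tau_k$ misses the cores. It is properly homotopic to $\tau_k$ in their complement, which we identify with the interior of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is a consequence of Thurston's hyperbolic Dehn surgery theorem \cite{Thu:79}; see also \cite[Chapter E]{BenPet:92}. It suffices to verify the assertions for all but finitely many terms of any sequence of tuples $s$ in which every coordinate tends to infinity.

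Make each $\tau_k$ geodesic in $M$. Let $M_0$ be the complement of cusp neighborhoods so small that each $\tau_k$ meets them only in its two terminal rays, in $C_-$ and $C_+$. Along the sequence, $M(s)$ is eventually hyperbolic and converges geometrically to $M$. More precisely, the inclusion $M_0\subset M(s)$ is isotopic to an embedding whose induced metric converges smoothly to that of $M_0$. The complement of its image consists of two cusp neighborhoods and of tubes about geodesic cores, and the lengths of the cores tend to $0$. Every other primitive closed geodesic has length bounded away from $0$, which proves \ref{itm:cores}.

The holonomy representations converge as well, and hence so do the two parabolic fixed points at the ends of a lift of $\tau_k$. The geodesic of $M(s)$ in the class of $\tau_k$ therefore follows the image of $\tau_k\cap M_0$ arbitrarily closely, and then runs straight out the two unfilled cusps. This proves \ref{itm:arcs}.
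\end{proof}

We call $s$ \emph{generic} if no $s_k$ lies in $\mathcal E$ and no isometry of $M$ carries $s_k$ to $s_l$ with $k\neq l$.

\begin{theorem}\label{teo:criterion}
Let $\Lambda$ be a layered link with $n\geq4$ walls, and $M$ a chain of length $n$. Suppose that $s$ is generic, and that there is a homeomorphism $M(s)\to N(\Lambda)$ carrying each $\tau_k\subset M$ to the $k$-th dual arc. Then the knots $K_1,\dots,K_n$ associated to $\Lambda$ are hyperbolic of genus one, their traces are orientation-preservingly diffeomorphic, and their exteriors are mutually non-homeomorphic.
\end{theorem}

\begin{proof}
By Lemma \ref{lm:filling}, $N(\Lambda)\cong M(s)$ is hyperbolic. The first two assertions follow from Lemmas \ref{lm:jsj}\ref{itm:hyperbolic} and \ref{lm:trace}.

Suppose $E(K_i)\cong E(K_j)$. By Lemma \ref{lm:jsj}\ref{itm:isometry}, some isometry $f$ of $M(s)$ carries the geodesic in the class of $\tau_i$ to the geodesic in the class of $\tau_j$. By Lemma \ref{lm:filling}\ref{itm:cores}, $f$ permutes the cores. It thus restricts to a self-homeomorphism of the interior of $M$ that permutes their meridians $s_0,\dots,s_n$. By Lemma \ref{lm:filling}\ref{itm:arcs}, this restriction carries $\tau_i$ to an arc properly homotopic to $\tau_j$ in $M$. Let $g$ be the isometry of $M$ properly homotopic to it. Then $g$ also permutes $s_0,\dots,s_n$, so it preserves each of $C_0,\dots,C_n$, because $s$ is generic. Proposition \ref{prop:chain} now gives $i=j$.
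\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Pretzel links}
Let $n\geq4$ be even and $c_1,\dots,c_n$ odd. The pretzel link $P(c_1,\dots,c_n)$ lies in the solid torus exterior of its axis $H$. Choose meridian disks $D_1,\dots,D_n$ of this solid torus, each meeting the link twice, with the $k$-th column between $D_k$ and $D_{k+1}$. As $c_k$ is odd, both strands of the column run from $D_k$ to $D_{k+1}$, and they exchange their positions. As $n$ is even, the link has two components $H'$ and $x$, each meeting every $D_k$ once.

The strand of $H'$ in each column is an unknotted arc. Hence the exterior of $H\cup H'$ can be identified with $T\times I$ so that the punctured disks $D_k$ become the walls $W_k$. Give $x$ the framing corresponding to the integer surgery coefficient $r$ in $S^3$. Choose $y\subset Q_n$ at a level below all of $x$, with framing $b=1$. This defines a layered link $\Lambda(c_1,\dots,c_n;r)$.

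The surgery on $y$ amounts to cutting along its level torus and regluing by a Dehn twist. It can therefore be undone by a homeomorphism supported in the part of $Q_n$ below $x$. Consequently, $N(\Lambda(c_1,\dots,c_n;r))$ is the result of $r$-surgery on $x$ in the exterior of $H\cup H'$, and $\tau_k$ is an arc in $D_k$ that joins $H$ to $H'$ and avoids $x$.

\begin{theorem}\label{teo:pretzel}
Suppose each of $c_1,\dots,c_n,r$ is sufficiently large in terms of $n$ and the preceding ones. Then the $n$ knots associated to $\Lambda(c_1,\dots,c_n;r)$ are hyperbolic of genus one, their traces are orientation-preservingly diffeomorphic, and their exteriors are mutually non-homeomorphic.
\end{theorem}

\begin{proof}
Let $L$ be the union of $P(1,\dots,1)$, its axis $H$, and crossing circles $z_1,\dots,z_n$, where $z_k$ encircles the $k$-th column. Consider the diagram obtained from the standard diagram of $P(3,\dots,3)$ by inserting a full twist in the two strands between the last and the first column. It is connected, prime and twist reduced, with $n+1$ twist regions, and $L$ is its fully augmented link. Hence the exterior $M$ of $L$ is hyperbolic \cite{Ada:86}, \cite[Section 2]{Pur:11}.

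Let $C_-,C_+,C_0,C_k$ be the boundary tori of $M$ at $H,H',x,z_k$, respectively, and set $F_k:=D_k\cap M$. Then $M$ is a chain of length $n$. The manifold $N(\Lambda(c_1,\dots,c_n;r))$ is $M(s)$, compatibly with the arcs $\tau_k$. Here $s_k$, for $k\geq1$, is the slope that inserts $(c_k-1)/2$ full twists in the $k$-th column, and $s_0$ is an integral slope determined by $r$ and the $c_k$.

Distinct values of $c_k$ give distinct slopes $s_k$. Once the $c_k$ are fixed, distinct values of $r$ give distinct slopes $s_0$. Since $\mathcal E$ and the isometry group of $M$ are finite, genericity excludes only finitely many values of each of $c_1,\dots,c_n,r$ when the preceding ones are given. The assertion follows from Theorem \ref{teo:criterion}.
\end{proof}

\subsection{Prescribed Seifert forms}
Following Myers \cite{Mye:93}, call a compact connected $3$-manifold \emph{excellent} if it is irreducible and $\partial$-irreducible, is not a ball, contains a two-sided properly embedded incompressible surface, and has the property that every properly embedded incompressible annulus or torus is $\partial$-parallel. An excellent manifold whose boundary is a non-empty union of tori is hyperbolic \cite{Thu:82}. We need two results of Myers.
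\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} \cite[Theorem 1.1]{Mye:93} Let $Q$ be a compact connected $3$-manifold with no sphere in its boundary. Every properly embedded arc in $Q$ is homotopic, relative to its endpoints, to an arc with excellent exterior.
\item\label{M2} \cite[Lemma 2.1]{Mye:93} Let $M'$ be obtained by cutting a compact connected $3$-manifold $M$ along a properly embedded two-sided surface $F$, and let $F'\subset\partial M'$ consist of the two copies of $F$. Suppose that every component of $M'$ is excellent, that $F'$ and the closure of $\partial M'-F'$ are incompressible in $M'$, and that every component of $F$ has negative Euler characteristic. Then $M$ is excellent.
\end{enumerate}

\begin{theorem}\label{teo:seifert}
Let $V$ be a $2\times2$ integer matrix with $\det(V-V^T)=1$, and let $n\geq4$. Then there is a layered link with $n$ walls whose associated knots are hyperbolic of genus one, have Seifert matrix $V$, have orientation-preservingly diffeomorphic traces, and have mutually non-homeomorphic exteriors. If $v^TVv=0$ for some non-zero $v\in\Z^2$, the knots can be taken to be ribbon.
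\end{theorem}

\begin{proof}
We may replace $V$ by a congruent matrix. If $v$ exists, take it primitive and make it the second basis vector. After changing the sign of a basis vector if necessary, $V$ has the form \eqref{eq:matrix} for some integers $a,b,\ell$, with $b=0$ if $v$ exists. By Lemma \ref{lm:seifert}, it suffices to find a layered link with these values of $a,b,\ell$ that satisfies the hypothesis of Theorem \ref{teo:criterion}.

\textbf{Step 1: The chain.}
Fix $y\subset Q_n$ with framing $b$. In the interior of each chamber $Q_k$, choose a small disk $\Delta_k$ missing $y$, and set $z_k:=\partial\Delta_k$. Choose a knot $x'$ in $T\times I$ that misses $y$ and the $z_k$, and meets each wall transversely at one point, such that
\begin{equation}\label{eq:homology}
[x']=\bar x^0+\ell\mu_y\in H_1(T\times I-y),\qquad x'\cdot\Delta_n=2,\qquad x'\cdot\Delta_k=0\ \text{ for }k<n.
\end{equation}
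This is possible, since we may band-sum any initial choice with meridians of $y$ and of the $z_k$.

Let $Q_k'$ be the exterior of $z_k$ in $Q_k$, with the surgery on $y$ performed when $k=n$. By \ref{M1}, we can replace $x'\cap Q_k'$ by a homotopic arc in $Q'_k$, with the same endpoints, whose exterior $B_k$ is excellent. For $k=n$, isotope the new arc off the surgery solid torus of $y$. The difference of the new and old arcs is null-homologous in $Q_n'$, so in the exterior of $y\cup z_n$ it is homologous to a multiple of $\lambda_y$. Sliding the new arc over meridian disks of the surgery solid torus is an isotopy in $Q_n'$, and it allows us to make this multiple zero. The new arcs then form a knot, still denoted by $x'$, for which \eqref{eq:homology} holds.

Let $M$ be obtained from the exterior of $x'\cup z_1\cup\dots\cup z_n$ in $T\times I$ by the surgery on $y$. Set $C_-:=T\times0$ and $C_+:=T\times1$, and let $C_0$ and $C_k$ be the boundary tori at $x'$ and $z_k$. The pairs of pants $F_k:=W_k\cap M$ cut $M$ into $B_1,\dots,B_n$. The boundary of $B_k$ consists of $C_k$ and a genus two surface. The latter is the union of $F_k$, $F_{k+1}$ and three annuli, each joining $F_k$ to $F_{k+1}$. All these subsurfaces are incompressible, because $B_k$ is $\partial$-irreducible. By \ref{M2}, $M$ is excellent. Hence it is hyperbolic, and it is a chain of length $n$.

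\textbf{Step 2: The layered link.}
Let $\mu_0$ be the meridian of $x'$, and $\lambda_0$ its longitude of framing $0$. For $k\geq1$, let $\mu_k$ be the meridian of $z_k$, and $\lambda_k$ the longitude determined by $\Delta_k$. Given integers $m_1,\dots,m_n$, let $x$ be obtained from $x'$ by $m_k$ full twists along each $\Delta_k$, and give $x$ the framing $a$.

The twists are supported away from $y$ and the walls, so $\Lambda:=x\cup y$ is a layered link. Each $z_k$ is null-homologous in $T\times I-y$, so the twists do not change $\ell$. Thus $\Lambda$ has the required values of $a,b,\ell$.

Twisting $m_k$ times along $\Delta_k$ realizes the filling of $C_k$ along $\mu_k-m_k\lambda_k$, and it increases the framing of a longitude of $x'$ by $m_k(x'\cdot\Delta_k)^2$. By \eqref{eq:homology}, we therefore have $N(\Lambda)\cong M(s)$, compatibly with the arcs $\tau_k$, where
\[s_0=\lambda_0+(a-4m_n)\mu_0,\qquad s_k=\mu_k-m_k\lambda_k\quad(1\leq k\leq n).\]

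\textbf{Step 3: Genericity.}
The isometry group of $M$ is finite. Hence we can choose $m_1,\dots,m_{n-1}$ in turn so that $s_1,\dots,s_{n-1}$ avoid $\mathcal E$ and lie in distinct orbits of this group. For all but finitely many $m_n$, the slopes $s_0$ and $s_n$ avoid both $\mathcal E$ and these orbits.

It remains to keep $s_0$ and $s_n$ in distinct orbits. Let $g$ be an isometry with $g(C_0)=C_n$, and let $\epsilon=\pm1$. Suppose that the equation
\[g_*\big(\lambda_0+(a-4m_n)\mu_0\big)=\epsilon(\mu_n-m_n\lambda_n)\quad\text{in }H_1(C_n)\]
holds for two values of $m_n$. Subtracting gives $4g_*(\mu_0)=\epsilon\lambda_n$, which is impossible as $\lambda_n$ is primitive. So each pair $(g,\epsilon)$ excludes at most one value of $m_n$. Thus $s$ is generic for all but finitely many $m_n$, and Theorem \ref{teo:criterion} applies.
\end{proof}

Theorem \ref{intro:teo:main} follows; for $n<4$, discard some of the knots.

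\end{document}
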